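\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\mathrm d}
\newcommand{\Hh}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\title[Singular Yamabe metrics without gluing]{Singular Yamabe metrics on the sphere without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular Yamabe problem, moving spheres, Wolff potentials, fixed points}
\subjclass[2020]{Primary 53C21; Secondary 35J61, 31C45}

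\begin{document}
\begin{abstract}
Li and Zhang proved that the complement of a closed set
$\Lambda\subset\Sph^n$, $n\geq3$, with at least two points and Hausdorff
dimension less than $(n-2)/2$ carries a complete conformal metric of
scalar curvature $n(n-1)$. We give a short proof, based on moving
spheres and a fixed point theorem for measures. It needs only that the
$(n-2)/2$-dimensional Hausdorff measure of $\Lambda$ vanish.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The question and the main result}
By the work of Yamabe, Trudinger, Aubin and Schoen
\cite{Yamabe,Trudinger,Aubin,Schoen84}, a closed Riemannian manifold of
dimension $n\geq3$ is always conformal to one of constant scalar
curvature. For open manifolds one wants the new metric to be complete,
and then the statement can fail \cite{Jin}. The basic test case is a
domain in the unit sphere $(\Sph^n,g_{\mathrm{rd}})$. For positive
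curvature, the following question of Schoen appears in Yau's problem
list \cite[Problem~32]{Yau}.

\begin{question}\label{question}
Let $\Lambda\subset\Sph^n$ be a closed set with more than one point and
with $\dim_{\mathrm H}\Lambda<(n-2)/2$. Is $g_{\mathrm{rd}}$ conformal
on $\Sph^n\setminus\Lambda$ to a complete metric of scalar curvature
$n(n-1)$?
\end{question}

Li and Zhang \cite{LZ} recently showed that the answer is yes. The
purpose of this paper is to give a simpler proof. Put
$$
 a=\frac{n-2}2,\qquad p=\frac{n+2}{n-2}=1+\frac2a,\qquad
 L=1-\frac{4}{n(n-2)}\Delta_{g_{\mathrm{rd}}}.
$$
The metric $u^{2/a}g_{\mathrm{rd}}$ has scalar curvature $n(n-1)$
exactly when
\begin{equation}\label{eq:yamabe}
 Lu=u^p.
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\geq3$ and let $\Lambda\subset\Sph^n$ be a closed set with at
least two points and $\Hh^a(\Lambda)=0$. There is a positive smooth
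solution $u$ of \eqref{eq:yamabe} on $\Omega=\Sph^n\setminus\Lambda$
for which $g=u^{2/a}g_{\mathrm{rd}}$ is complete. This solution lies
in $L^p(\Sph^n)$ and satisfies \eqref{eq:yamabe} in
$\mathcal D'(\Sph^n)$.
\end{theorem}

Here $\Hh^a$ is Hausdorff measure. Since $\dim_{\mathrm H}\Lambda<a$
implies $\Hh^a(\Lambda)=0$, this contains all of
\cite[Theorem~1.2]{LZ}.

\subsection{The hypotheses and earlier work}
A single point cannot be the singular set, by the classification of
entire solutions \cite{CGS}. The exponent $a$ cannot be raised, since
Schoen and Yau \cite{SY} showed that existence forces
$\dim_{\mathrm H}\Lambda\leq a$. For the other signs of the curvature,
existence is governed by capacities. This was shown by Labutin
\cite{Labutin} in the negative case and by Karakhanyan
\cite{Karakhanyan} in the scalar flat case.

In the positive case, Schoen \cite{Schoen88} treated all finite sets of
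at least two points and some infinite sets. Smooth submanifolds were
treated in \cite{MS,MP96,Pacard95}, and further constructions with
isolated singularities were given in \cite{MPU,MP99}. Chen and Ma
\cite{ChenMa} have recently obtained finite singular sets in closed
manifolds of positive Yamabe constant. These results rest on
perturbing carefully built approximate solutions.

The closest work is \cite{LZ}. There, infinitely many generations of
Delaunay ends are attached by a gluing theorem which is uniform in the
number of ends and preserves nondegeneracy. We keep three ideas from
that paper: to start from two points of $\Lambda$, to gain a fixed
amount of length at each of a rapidly decreasing sequence of scales,
and to exclude a source on $\Lambda$ by a growth bound of order $r^a$.
We use none of its results. Our argument never linearizes the
equation, and it involves neither Delaunay solutions nor the matching
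of Cauchy data. In exchange, it does not describe the asymptotics of
the metric.

\subsection{Strategy of the proof}
We take the measure $\mu=Lu$ as the unknown. The metric is complete if
the Wolff potential
$$
 \int_0^1\Bigl(\frac{\mu(B(y,r))}{r^a}\Bigr)^{1/a}\frac{\dd r}r
$$
is infinite at every $y\in\Lambda$, an observation taken from
\cite{Karakhanyan}. We cut $(0,1)$ into intervals
$(\rho_j,\rho_{j-1})$ and ask each to contribute at least a small
constant $\eta$. To enforce this, we truncate the nonlinearity and add
a large source at those points of $\Lambda$ where a contribution falls
short. Two more sources, at fixed points of $\Lambda$, keep the mass
of $\mu$ away from zero. The Schauder--Tychonoff theorem solves this
problem, provided that the added sources cannot push the mass of $\mu$
up to a prescribed small level.

That bound comes from two facts. First, moving spheres give a universal
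Harnack inequality away from the sources. It yields the bound when only
the two fixed sources are present. Second, singularities at which the
Wolff potential is at most $\eta$ are removable. The $j$th source acts
only where the $j$th contribution is at most $\eta$, so it disappears
in the limit $\rho_j\to0$. By compactness, the bound therefore survives
the addition of this source when $\rho_j$ is small enough.

The Harnack inequality adapts a known argument. Reflections were
applied to singular solutions by Schoen \cite{Schoen91} and by Chen and
Lin \cite{ChenLin}, and were used to bound $|\nabla\log u|$ in
\cite{Ye,LiLi}. We use the integral form of the method, due to Chen,
Li and Ou \cite{CLO} and Y.~Y.~Li \cite{Li}. The removability proof
is a decay iteration in the spirit of Pacard \cite{Pacard93}.

\subsection{Organization}
Section~\ref{sec:potentials} collects the classical tools and states
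the existence theorem for measures. Section~\ref{sec:estimates} proves
the Harnack inequality and the removability lemma.
Section~\ref{sec:fixed} solves the fixed point problem, and
Section~\ref{sec:complete} deduces Theorem~\ref{thm:main}.

\section{Potentials and truncated supersolutions}\label{sec:potentials}

From now on $\Lambda$ is as in Theorem~\ref{thm:main}. We write $d$ for
the round distance, $B(x,r)$ for open geodesic balls, and $|x-y|$ for
the distance in $\R^{n+1}$. We set $d(x,\varnothing)=\pi$. The volume
$\dd x$ is normalized to have total mass one, and $|E|$ is the volume
of a set $E$. Measures are finite and nonnegative, they converge in the
weak-$*$ sense, and $\|\mu\|=\mu(\Sph^n)$. Unless stated otherwise,
positive constants $c,C$ depend only on $n$.

\subsection{Green and Wolff potentials}
The Green function of $L$ is $G(x,y)=c_n|x-y|^{-2a}$. The potential
$u=G\mu=\int G(\cdot,y)\,\dd\mu(y)$ satisfies $Lu=\mu$ in
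distributions, $\int u\,\dd x=\|\mu\|$, and $u\geq c\|\mu\|$. It is
$C^1$ on any open set where $\mu$ has a bounded density. If
$\mu_m\to\mu$, then $G\mu_m\to G\mu$ in $L^1$, as one sees by
truncating the kernel.

Define
$$
 D_\mu(x,r)=r^{-a}\mu(B(x,r)),\qquad
 W_\mu(x;s,t)=\int_s^tD_\mu(x,r)^{1/a}\,\frac{\dd r}r .
$$
Directly from the definitions,
\begin{gather}
 G\mu(x)\geq c\,r^{-a}D_\mu(y,r)\quad\text{if }d(x,y)\leq r,
 \label{eq:lower}\\
 D_\mu(x,r)^{1/a}\leq2W_\mu(x;r,2r).\label{eq:DW}
\end{gather}
For $0<s<t<\infty$, the quantity $W_\mu(x;s,t)$ is \emph{jointly
continuous in $(\mu,x)$}. Indeed, if $\mu_m\to\mu$ and $x_m\to x$, then
$\mu_m(B(x_m,r))\to\mu(B(x,r))$ for all but countably many $r$, and
dominated convergence applies.

The hypothesis $\Hh^a(\Lambda)=0$ is used only as follows. For a Borel
set $E\subset\Lambda$ and $R>0$,
\begin{equation}\label{eq:null}
 \sup_{y\in E,\ 0<r\leq R}D_\mu(y,r)<\infty
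 \quad\Longrightarrow\quad\mu(E)=0,
\end{equation}
because $E$ can be covered by balls $B(y_i,r_i)$ with $y_i\in E$ and
$\sum r_i^a$ arbitrarily small.

\subsection{Three classical theorems}
The \emph{Schauder--Tychonoff theorem} says that a continuous self-map
of a nonempty compact convex subset of a Hausdorff locally convex space
has a fixed point.

\emph{Obata's theorem} \cite{Obata} says that the positive smooth
solutions of \eqref{eq:yamabe} on all of $\Sph^n$ are the
\emph{bubbles}
\begin{equation}\label{eq:bubble}
 u(x)=\Bigl(\frac{1-|b|^2}{|x-b|^2}\Bigr)^a,
 \qquad b\in\R^{n+1},\quad|b|<1.
\end{equation}

\emph{Wolff's inequality} (\cite{HW}; see \cite[Section~4.5]{AH}) says
that if $\alpha>0$, $1<q<n/\alpha$ and $q'=q/(q-1)$, then every measure
$\nu$ on $\R^n$ satisfies, with $C=C(n,\alpha,q)$,
\begin{equation}\label{eq:wolff-flat}
 \bigl\||\cdot|^{\alpha-n}*\nu\bigr\|_{L^{q'}(\R^n)}^{q'}
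 \leq C\int\!\!\int_0^\infty
 \Bigl(\frac{\nu(B(z,s))}{s^{n-\alpha q}}\Bigr)^{q'-1}
 \frac{\dd s}s\,\dd\nu(z).
\end{equation}
Take $\alpha=2$ and $q=(n+2)/4$, so that $q'=p$ and $n-\alpha q=a$.
Using normal coordinates, we obtain
\begin{equation}\label{eq:wolff}
 \int_B(G\nu)^p\,\dd x\leq
 C\int_B\int_0^\infty D_\nu(z,s)^{2/a}\,\frac{\dd s}s\,\dd\nu(z)
\end{equation}
for every measure $\nu$ carried by a ball $B\subset\Sph^n$ of radius at
most one.

\subsection{Supersolutions and the existence theorem}
For $0<M\leq\infty$ put $f_M(t)=\min\{t,M\}^p$. A \emph{supersolution}
is a pair $(\mu,M)$ with $\mu\neq0$ such that
$$
 \mu\geq f_M(u)\,\dd x,\qquad\text{where }u=G\mu.
$$
A point is \emph{regular} if it has a neighborhood in which $u$ is
bounded and $\mu=f_M(u)\,\dd x$. The other points form the closed
\emph{singular set} $\Sigma=\Sigma(\mu,M)$.

\begin{theorem}\label{thm:measure}
There is a supersolution $(\mu,\infty)$ such that
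$\Sigma\subset\Lambda$ and $W_\mu(y;0,1)=\infty$ for every
$y\in\Lambda$.
\end{theorem}

The proof occupies the next two sections.

\section{Estimates for supersolutions}\label{sec:estimates}

In this section $(\mu,M)$ is a supersolution whose potential $u$ is
\emph{not a bubble}.

\subsection{The Harnack inequality}

\begin{lemma}\label{lem:harnack}
Outside $\Sigma$ we have $|\nabla\log u|\leq2a/d(\cdot,\Sigma)$.
Consequently, whenever $0<2r\leq d(x,\Sigma)$,
\begin{equation}\label{eq:harnack}
 \sup_{B(x,r)}u\leq C\inf_{B(x,r)}u\leq C r^{-n}\|\mu\|.
\end{equation}
\end{lemma}

\begin{proof}
Fix $z\notin\Sigma$ and $0<R<\min\{d(z,\Sigma),\pi/2\}$, and let
$N=\sup_{B(z,R)}u<\infty$. For $0<r\leq R$ write $B_r=B(z,r)$. Let
$\sigma_r$ be the conformal reflection in $\partial B_r$, and let
$J_r=|\sigma_r'|^a$. In polar coordinates $(\rho,\theta)$ about $z$,
with $t=\log\tan(\rho/2)$, the round metric is
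$\sech^2t\,(\dd t^2+\dd\theta^2)$ and $\sigma_r$ is the map
$t\mapsto2t_r-t$. Since $t_r=\log\tan(r/2)<0$, we have $J_r>1$ in
$B_r$.

Let $u_r=J_r\,u\circ\sigma_r$, and let $\mu_r$ be the push-forward of
$J_r\mu$ by $\sigma_r$. The identity
$J_r(x)J_r(y)G(\sigma_rx,\sigma_ry)=G(x,y)$ gives $u_r=G\mu_r$ and
\begin{equation}\label{eq:reflection}
 u_r(x)-u(x)=\int_{B_r}G_r(x,y)\,\dd(\mu_r-\mu)(y)\qquad(x\in B_r).
\end{equation}
Here $G_r(x,y)=G(x,y)-J_r(y)G(x,\sigma_ry)$ is the Dirichlet Green
function of $L$ in $B_r$, so $0<G_r\leq G$. A change of variables shows
that, in $B_r$,
\begin{equation}\label{eq:sources}
 \mu_r\geq\min\{u_r,MJ_r\}^p\,\dd x\geq f_M(u_r)\,\dd x,
 \qquad\mu=f_M(u)\,\dd x.
\end{equation}

Put $E_r=\{x\in B_r:u_r(x)<u(x)\}$ and $w=(u-u_r)_+\leq N$ in $B_r$.
The function $f_M$ is nondecreasing and has Lipschitz constant at most
$pN^{p-1}$ on $[0,N]$. So \eqref{eq:reflection} and \eqref{eq:sources}
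give
$$
 w(x)\leq pN^{p-1}\int_{E_r}G(x,y)w(y)\,\dd y
 \leq CN^{p-1}|E_r|^{2/n}\sup_{B_r}w .
$$
Hence there is $c_0>0$, independent of $r$, such that $|E_r|<c_0$
implies $E_r=\varnothing$.

Let $I=\{r\in(0,R]:E_r=\varnothing\}$. This set contains all small $r$.
It is closed in $(0,R]$, because $r\mapsto u_r$ is continuous in $L^1$.
To see that it is open, let $r\in I$. Then $\mu_r\geq\mu$ in $B_r$ by
\eqref{eq:sources}. Suppose that $\mu_r=\mu$ in $B_r$. Then $u_r=u$
there, and \eqref{eq:sources} together with $J_r>1$ forces $u\leq M$ in
$B_r$. Thus $u$ is bounded and $\mu=u^p\,\dd x$ on $\overline{B_r}$,
and by reflection on all of $\Sph^n$. By elliptic regularity and
Obata's theorem, $u$ is a bubble, which is excluded. Therefore
\eqref{eq:reflection} gives $u_r>u$ throughout $B_r$. Convergence in
measure now shows that $|E_{r'}|\to0$ as $r'\to r$, so $I$ is open.
We conclude that $I=(0,R]$.

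For $v=u\sin^a\rho=u\sech^at$, the fact that $R\in I$ means that
$v(2t_R-t,\theta)\geq v(t,\theta)$ for $t<t_R$. Hence
$\partial_\rho v\geq0$ on $\partial B_R$, that is,
$$
 \partial_\rho\log u\geq-a\cot R\geq-a/R\qquad\text{on }\partial B_R.
$$
Given $x\notin\Sigma$, a unit vector $e$ at $x$, and
$R<d(x,\Sigma)/2$, apply this with $z=\exp_x(-Re)$. We get
$\partial_e\log u(x)\geq-a/R$, which proves the gradient estimate.
Integrating it along geodesics and using $\int u\,\dd x=\|\mu\|$ gives
\eqref{eq:harnack}.
\end{proof}

\subsection{Removable singularities}

\begin{lemma}\label{lem:removable}
There is $\eta=\eta(n)>0$ with the following property. Let
$O\subset\Sph^n$ be open and let $R>0$. If every $y\in\Sigma\cap O$
lies in $\Lambda$ and satisfies $W_\mu(y;0,R)\leq\eta$, then
$\Sigma\cap O=\varnothing$.
\end{lemma}

\begin{proof}
By \eqref{eq:DW} and \eqref{eq:null} we have $\mu(\Sigma\cap O)=0$, so
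$\mu=f_M(u)\,\dd x$ in $O$. It remains to bound $u$ near a given point
$x_0\in\Sigma\cap O$. If $M<\infty$ the density is bounded and this is
clear, so let $M=\infty$. Choose $0<r_0\leq\min\{1,R/12\}$ with
$B(x_0,4r_0)\subset O$.

We first extend the hypothesis to all $x\in B(x_0,2r_0)$. Let $y$ be a
point of $\Sigma$ nearest to $x$, and let $\ell=d(x,y)$. Then
$\ell<2r_0$ and $y\in O$. For $r\geq\ell/2$ we have
$B(x,r)\subset B(y,3r)$, and so
$$
 W_\mu(x;\ell/2,4r_0)\leq3W_\mu(y;0,12r_0)\leq3\eta .
$$
For $0<r\leq\ell/2$, the estimates \eqref{eq:harnack} and \eqref{eq:DW}
give
$$
 D_\mu(x,r)\leq C(r/\ell)^{n-a}D_\mu(x,\ell/2)
 \leq C(r/\ell)^{n-a}\eta^a.
$$
Thus $W_\mu(x;0,4r_0)\leq C\eta$. Using \eqref{eq:DW} again, we find
that for $x\in B(x_0,2r_0)$,
\begin{equation}\label{eq:small}
 \sup_{0<s\leq2r_0}D_\mu(x,s)^{1/a}\leq C\eta,\qquad
 \int_0^{2r_0}D_\mu(x,s)^{2/a}\,\frac{\dd s}s\leq C\eta^2 .
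\end{equation}

Now let $x\in B(x_0,r_0)$ and $0<r\leq r_0$. Put $B=B(x,r)$,
$\nu=\mu|_B$ and $h=G(\mu-\nu)$. For $z\in B$ we have
$D_\nu(z,s)\leq D_\mu(z,s)$ for all $s$, and
$D_\nu(z,s)=(2r/s)^aD_\nu(z,2r)$ for $s\geq2r$. Hence \eqref{eq:wolff}
and \eqref{eq:small} give
$$
 \int_B(G\nu)^p\leq C\eta^2\mu(B).
$$
The measure $\mu-\nu$ vanishes in $B$, so the values of $h$ on
$B(x,r/2)$ are comparable to one another. Since $h\leq u$, for
$0<\tau\leq1/2$ we get
$$
 \int_{B(x,\tau r)}h^p\leq C\tau^n\int_{B(x,r/2)}h^p
 \leq C\tau^n\mu(B).
$$
As $u=G\nu+h$ and $\mu=u^p\,\dd x$ in $B$, it follows that
$$
 \mu(B(x,\tau r))\leq C_1(\eta^2+\tau^n)\,\mu(B(x,r)),
 \qquad C_1=C_1(n)\geq1.
$$
Choose $\tau=1/(2C_1)$ and $\eta=\tau^{n/2}$. The factor on the right
is then $\tau^{n-1}$. By iteration, $r^{1-n}\mu(B(x,r))$ is bounded
uniformly for $x\in B(x_0,r_0)$ and $r>0$. Therefore
$$
 u(x)\leq C\int_0^\infty r^{1-n}\mu(B(x,r))\,\dd r
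$$
is bounded on $B(x_0,r_0)$. Thus $x_0$ is regular, a contradiction.
\end{proof}

We fix this value of $\eta$.

\section{The fixed point problem}\label{sec:fixed}

\subsection{A compact class of supersolutions}
Fix distinct points $y_1,y_2\in\Lambda$. Choose continuous functions
$\phi_1,\phi_2:\Sph^n\to[0,1]$ with disjoint supports and with
$\phi_i=1$ near $y_i$. In this section constants may also depend on
these choices. Write $\mu(\phi_i)=\int\phi_i\,\dd\mu$. For $0<\eps<1$,
let $\cK$ be the set of supersolutions $(\mu,M)$ with
$$
 \eps\leq M\leq\infty,\qquad\|\mu\|\leq2\eps,\qquad
 \mu(\phi_i)\geq\eps/3\quad(i=1,2),
$$
and put
$$
 Z_0(\mu)=\{y_i:\mu(\phi_i)=\eps/3\}.
$$

\begin{lemma}\label{lem:base}
If $\eps$ is small enough, every $(\mu,M)\in\cK$ has the following
properties.
\begin{enumerate}
\item Its potential $u$ is not a bubble.
\item If $\Sigma\subset Z_0(\mu)$, then $\|\mu\|<\eps$.
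\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u$ is the bubble \eqref{eq:bubble}. Then $\mu=u^p\,\dd x$
and $2\eps\geq\int u\,\dd x\geq4^{-a}(1-|b|^2)^a$, so
$u(x)\leq C\eps|x-b|^{-2a}$. The supports of $\phi_1$ and $\phi_2$ are
disjoint, so one of them is at distance at least $c$ from $b$. For that
index, $\mu(\phi_i)\leq C\eps^p<\eps/3$, a contradiction. This
proves~(1).

For (2), let $U$ be the union of the sets $\{\phi_i=1\}$ over those $i$
with $y_i\in\Sigma$. Then $\mu(U)\leq2\eps/3$. Points outside $U$ are
at distance at least $c$ from $\Sigma$, so $u\leq C\eps$ there by
\eqref{eq:harnack}. Hence $\|\mu\|\leq2\eps/3+C\eps^p<\eps$.
\end{proof}

We fix such an $\eps$. By (1), Section~\ref{sec:estimates} applies to
every member of $\cK$. This is where the second point of $\Lambda$ is
needed.

\begin{lemma}\label{lem:compact}
Every sequence $(\mu_m,M_m)$ in $\cK$ has a subsequence converging to
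some $(\mu,M)\in\cK$. Along it, every point of $\Sigma(\mu,M)$ is a
limit of points $x_m\in\Sigma(\mu_m,M_m)$.
\end{lemma}

\begin{proof}
Pass to a subsequence with $\mu_m\to\mu$, $M_m\to M\in[\eps,\infty]$,
and $u_m=G\mu_m\to u=G\mu$ almost everywhere. Fatou's lemma gives
$\mu\geq f_M(u)\,\dd x$, so $(\mu,M)\in\cK$. Suppose that
$d(x,\Sigma(\mu_m,M_m))\geq2r>0$ for infinitely many $m$. By
\eqref{eq:harnack}, these $u_m$ are uniformly bounded on $B(x,r)$.
Dominated convergence shows that $\mu=f_M(u)\,\dd x$ on $B(x,r)$, with
bounded density. Thus $x$ is regular for $(\mu,M)$.
\end{proof}

\subsection{The choice of scales}
Given radii $1=\rho_0>\rho_1>\cdots$, define for $j\geq1$
$$
 W_j\mu(y)=W_\mu(y;\rho_j,\rho_{j-1}),\qquad
 Z_j(\mu)=\{y\in\Lambda:W_j\mu(y)\leq\eta\}.
$$
All the sets $Z_j(\mu)$, $j\geq0$, are closed subsets of $\Lambda$.

\begin{proposition}\label{prop:gap}
The radii can be chosen so that $\rho_j\to0$ and, for every $k\geq0$
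and every $(\mu,M)\in\cK$,
\begin{equation}\label{eq:gap}
 \Sigma(\mu,M)\subset Z_0(\mu)\cup\dots\cup Z_k(\mu)
 \quad\Longrightarrow\quad\|\mu\|<\eps .
\end{equation}
\end{proposition}

\begin{proof}
The case $k=0$ is Lemma~\ref{lem:base}(2). Suppose that
$\rho_0,\dots,\rho_{k-1}$ have been chosen so that \eqref{eq:gap} holds
for $k-1$, and that no $\rho_k<\rho_{k-1}/2$ makes it hold for $k$. For
each large $m$, take a counterexample $(\mu_m,M_m)$ with $\rho_k=1/m$.
Let $(\mu,M)\in\cK$ be a limit given by Lemma~\ref{lem:compact}, with
singular set $\Sigma$. Then $\|\mu\|\geq\eps$.

Consider the open set
$O=\Sph^n\setminus\bigl(Z_0(\mu)\cup\dots\cup Z_{k-1}(\mu)\bigr)$ and a
point $y\in\Sigma\cap O$. This point is a limit of points
$x_m\in\Sigma(\mu_m,M_m)\subset\Lambda$, so $y\in\Lambda$. If some
$j<k$ had $x_m\in Z_j(\mu_m)$ for infinitely many $m$, continuity would
give $y\in Z_j(\mu)$, contrary to $y\in O$. Hence
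$$
 W_{\mu_m}(x_m;1/m,\rho_{k-1})\leq\eta\qquad\text{for all large }m.
$$
By continuity, $W_\mu(y;s,\rho_{k-1})\leq\eta$ for each
$s\in(0,\rho_{k-1})$, and therefore $W_\mu(y;0,\rho_{k-1})\leq\eta$.
Lemma~\ref{lem:removable} now shows that $\Sigma\cap O=\varnothing$.
The induction hypothesis gives $\|\mu\|<\eps$, a contradiction.
\end{proof}

\subsection{Construction of the measure}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Take the radii of Proposition~\ref{prop:gap}. Let $\omega$ be a
probability measure with support exactly $\Lambda$, for instance a
weighted sum of Dirac masses on a countable dense subset. Let
$\chi:[0,\infty)\to[0,1]$ be continuous, with $\chi=1$ on $[0,\eps]$
and $\chi=0$ on $[2\eps,\infty)$.

Fix an integer $k\geq1$. For a measure $\mu$, put $s=k\chi(\|\mu\|)$
and define
\begin{align*}
 S\mu&=f_{\eps+s}(G\mu)\,\dd x
       +s\sum_{j=1}^k(\eta-W_j\mu)_+\,\omega,\\
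 T\mu&=S\mu+\sum_{i=1}^2
       \bigl(\eps/3-(S\mu)(\phi_i)\bigr)_+\,\delta_{y_i}.
\end{align*}
We always have $\|T\mu\|\leq A:=(\eps+k)^p+k^2\eta+\eps$. The set of
measures of mass at most $A$ is convex, compact and metrizable. The map
$T$ is continuous on it, because $G\mu$ is continuous in $\mu$ with
values in $L^1$, $f_M(t)$ is Lipschitz in $(t,M)$ for $M\leq\eps+k$,
and $W_j\mu(y)$ is jointly continuous. By the Schauder--Tychonoff
theorem there is a fixed point $\mu=T\mu$.

Put $M=\eps+s$. By construction,
$\mu(\phi_i)=\max\{(S\mu)(\phi_i),\eps/3\}$, and the Dirac term at
$y_i$ is present only if $y_i\in Z_0(\mu)$. Thus
$\mu-f_M(G\mu)\,\dd x$ is a nonnegative measure carried by the closed
set $Z_0(\mu)\cup\dots\cup Z_k(\mu)$. Since $f_M$ is bounded,
$(\mu,M)$ is a supersolution whose singular set lies in that union.

If $\|\mu\|>2\eps$, then $s=0$ and
$\|\mu\|=\|T\mu\|\leq\eps^p+2\eps/3<2\eps$, which is absurd. So
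$(\mu,M)\in\cK$, and Proposition~\ref{prop:gap} gives $\|\mu\|<\eps$.
Hence $s=k$. Writing $\mu_k$ for this fixed point, we have shown that
$(\mu_k,\eps+k)\in\cK$, that its singular set lies in $\Lambda$, and
that
$$
 k\int(\eta-W_j\mu_k)_+\,\dd\omega\leq\|\mu_k\|<\eps
 \qquad(1\leq j\leq k).
$$

Let $k\to\infty$. Lemma~\ref{lem:compact} gives a limit
$(\mu,\infty)\in\cK$ with $\Sigma\subset\Lambda$, and
$\int(\eta-W_j\mu)_+\,\dd\omega=0$ for every $j\geq1$. Since $W_j\mu$
is continuous and $\omega$ has support $\Lambda$, we get
$W_j\mu\geq\eta$ everywhere on $\Lambda$. Summing over $j$ yields
$W_\mu(y;0,1)=\infty$ for all $y\in\Lambda$.
\end{proof}

\section{Completeness and the global equation}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ be given by Theorem~\ref{thm:measure}, and let $u=G\mu$. On
$\Omega$ the function $u$ is a positive, locally bounded solution of
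\eqref{eq:yamabe}, so it is smooth. Thus $g=u^{2/a}g_{\mathrm{rd}}$ has
scalar curvature $n(n-1)$.

If $g$ were incomplete, there would be a smooth curve
$\gamma:[0,1)\to\Omega$ of finite $g$-length which leaves every compact
subset of $\Omega$. Since $u\geq c\|\mu\|>0$, this curve has finite
round length, so it converges to a point $y\in\Lambda$. The function
$r(t)=d(\gamma(t),y)$ takes every value in $(0,r(0))$, and
$|r'|\leq|\dot\gamma|_{g_{\mathrm{rd}}}$ almost everywhere. By
\eqref{eq:lower},
$$
 \int_0^1u(\gamma)^{1/a}|\dot\gamma|_{g_{\mathrm{rd}}}\,\dd t
 \geq c\int_0^1D_\mu(y,r(t))^{1/a}\,\frac{|r'(t)|}{r(t)}\,\dd t
 \geq c\,W_\mu(y;0,r(0))=\infty .
$$
This contradiction proves that $g$ is complete.

Finally, $\mu\geq u^p\,\dd x$ on $\Sph^n$, so $u\in L^p(\Sph^n)$. For
$y\in\Sph^n$ and $0<r\leq1$, the same inequality and \eqref{eq:lower}
give
$$
 D_\mu(y,r)\geq r^{-a}\int_{B(y,r)}u^p\,\dd x
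 \geq c\,r^{n-a-ap}D_\mu(y,r)^p=c\,D_\mu(y,r)^p .
$$
Hence $D_\mu(y,r)\leq C$, and $\mu(\Lambda)=0$ by \eqref{eq:null}. It
follows that $Lu=\mu=u^p\,\dd x$ in $\mathcal D'(\Sph^n)$.
\end{proof}

\begin{remark}
The complete metric still exists if the hypothesis $\Hh^a(\Lambda)=0$
is replaced by the vanishing of the Bessel capacity
$\mathcal C_{1+2/n,\,n/2}(\Lambda)$, which is the condition in
\cite{Karakhanyan}. Apart from the global equation, the hypothesis was
used only in Lemma~\ref{lem:removable}, to show that
$\nu=\mu|_{\Sigma\cap O}$ vanishes. This measure satisfies
$\int W_\nu(y;0,\infty)\,\dd\nu(y)<\infty$. By \eqref{eq:wolff-flat}
with $\alpha=1+2/n$ and $q=n/2$, applied in a stereographic chart
containing $\Lambda$, its Riesz potential of order $\alpha$ lies in
$L^{q'}$. Such a measure does not charge sets of zero
$\mathcal C_{\alpha,q}$-capacity \cite[Chapter~2]{AH}, so again
$\nu=0$.
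\end{remark}

\end{document}
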